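# Matching with Concave Delays by Moving Averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azar, Ren and Vainstein proved that online min-cost perfect matching with concave delays has a deterministic $O(1)$-competitive algorithm on a single location and a randomized $O(\log n)$-competitive algorithm on every $n$-point metric, for both monochromatic and bichromatic requests. Their proof analyses four counter-based algorithms. We prove all four results with one algorithm and four short lemmas. The algorithm replaces the counters by rounded moving averages of the input. The analysis needs no phases and no potential function for the comparison with the optimum, which enters through a single counting inequality. The only external result used is the tree embedding of Fakcharoenphol, Rao and Talwar.

## 1. Introduction

### The problem

An $n$-point metric space $(X,d)$ and a delay function $D$ are known in advance. As in [5], $D$ is concave, nondecreasing and unbounded, $D(0)=0$, and $D$ has bounded slope, so $D(t)\le Lt$ for some $L$.

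Finitely many requests arrive online. Request $p$ arrives at a point $x_p\in X$ at a time $t_p\ge 0$.

- In the *monochromatic* problem, the number of requests is even and any two are *compatible*.
- In the *bichromatic* problem, half of the requests are positive and half are negative. Two requests are *compatible* if their signs differ.

All requests must be matched in compatible pairs. Matching $p$ with $q$ at time $t\ge\max(t_p,t_q)$ costs $d(x_p,x_q)+D(t-t_p)+D(t-t_q)$. For a perfect matching $M$ of compatible pairs, put

$$
d(M)=\sum_{\{p,q\}\in M}d(x_p,x_q),\qquad D(M)=\sum_{\{p,q\}\in M}D(|t_p-t_q|).
$$

An offline solution does best to match each pair when its second request arrives, so $\mathrm{OPT}=\min_M\,(d(M)+D(M))$.

**Theorem 1** (Azar, Ren and Vainstein [5]). *Both the monochromatic and the bichromatic problem have*

1. *a deterministic $O(1)$-competitive algorithm when $n=1$;*
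2. *a randomized $O(\log n)$-competitive algorithm, against an oblivious adversary, on every metric with $n\ge2$ points.*

### Previous work

Emek, Kutten and Wattenhofer [8] introduced the problem with linear delays. For linear delays, Azar, Chiplunkar and Kaplan [3] and Ashlagi et al. [2] obtained ratio $O(\log n)$ in both variants. Ashlagi et al. also proved lower bounds of $\Omega(\log n/\log\log n)$ (monochromatic) and $\Omega(\sqrt{\log n/\log\log n})$ (bichromatic).

Other results are stated in terms of the number $m$ of requests, which can be arbitrarily large even when $n=1$. For monochromatic concave delays, Deryckere and Umboh [7] obtained deterministic ratio $O(m)$, and Ahmadian et al. [1] improved this to $O(\log m)$. Kuo [11] obtained deterministic ratio $O(\log m)$ for linear delays in both variants.

Azar, Gan, Lewkowicz, Sun and Umboh [4] treat the monochromatic problem for the larger class of noncrossing delays, using counters and a partition-based potential. They obtain ratio $O(1)$ on one location and $O(\log n\log\Delta+\log^2\Delta)$ on metrics of aspect ratio $\Delta$.

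None of these results implies Theorem 1. To our knowledge, its bounds are still the best known in terms of $n$, and [5] contains the only proof of the whole theorem.

### What is new

The contribution is a simpler proof. We derive Theorem 1 from the following statement, whose constants we have not optimized. Recall that $d$ is an *ultrametric* if $d(x,z)\le\max(d(x,y),d(y,z))$ for all $x,y,z$.

**Theorem 2.** *Let $d$ be an ultrametric on $n\ge1$ points, and let $h=\log_2 n$. In both variants, a deterministic online algorithm matches all requests at cost at most*

$$
96\,d(M)+(192+48h)\,D(M)
$$

*for every perfect matching $M$ of compatible pairs.*

As in [5], requests climb a tree that interleaves the scales of the metric with geometrically decreasing slopes of $D$, and they are matched when they meet. The difficulty is deciding when a request should climb.

In [5] this is decided by counters whose growth depends on where the pending requests are. The counters are compared with the optimum phase by phase. This takes parity lemmas and a charging scheme in the monochromatic case, and a potential function with a case analysis in the bichromatic case.

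We instead give each node of the tree a *quota* that depends only on the input: a rounded moving average of the arrivals below it. Each node can then be compared with the optimum on its own. The comparison uses one fact, valid in both variants: the imbalance of a space-time box is at most the number of pairs of $M$ that leave it.

Several ingredients are borrowed. Bounding distance and delay separately before embedding comes from [8, 3]. Our light clusters are a form of the height reduction of Bansal et al. [6]. Imbalances of shifted boxes are a standard way to estimate offline matching cost [10]. Lazily following a virtual solution is a standard online technique, used for matching with delays in [7]. We prove everything that we need from these ideas.

### Theorem 2 implies Theorem 1

Part 1 is the case $n=1$. For part 2 we use the following result.

> **Embedding theorem** (Fakcharoenphol, Rao and Talwar [9]). For every metric $(X,d)$ on $n\ge2$ points there is a random ultrametric $\tilde d$ on $X$ such that, for all $x,y$, we always have $\tilde d(x,y)\ge d(x,y)$, and $\mathbb E\,\tilde d(x,y)\le O(\log n)\,d(x,y)$.

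Sample $\tilde d$ in advance and run the algorithm of Theorem 2 on it. Let $M$ be optimal for $d$. Since $\tilde d\ge d$, the expected true cost is at most

$$
96\,\mathbb E\,\tilde d(M)+(192+48\log_2 n)\,D(M)=O(\log n)\cdot\mathrm{OPT}.
$$

Sections 2–4 prove Theorem 2.

## 2. Gates, tolls and rent

**Clusters.** For $k\in\mathbb Z$, the closed balls of radius $2^k$ partition the ultrametric space $X$. Call them the *clusters of level $k$*. Each lies in a cluster of level $k+1$, its *parent*. A cluster is *light* if it has at most half as many points as its parent. We use two immediate facts.

- **(L1)** Of two distinct clusters of one level with the same parent, at least one is light.
- **(L2)** Each point lies in a light cluster at no more than $h$ levels.

**Rates.** Let $\alpha_k$ be the smallest number of the form $2^i$, $i\in\mathbb Z$, such that

$$
D(t)\le 2^k+\alpha_k t\qquad\text{for all }t\ge0. \tag{1}
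$$

It exists because $D(t)\le Lt$ and $D$ is unbounded. The sequence $\alpha_k$ is nonincreasing and at most $2L$, so it is constant for all sufficiently negative $k$.

**Gates.** A *gate* is a pair $v=(C,k)$, where $C$ is a cluster of level $k$, such that

$$
C\text{ is light}\qquad\text{or}\qquad\alpha_{k+1}<\alpha_k .
$$

It has cluster $C_v=C$, *toll* $w_v=2^{k+1}$ and *rate* $\alpha_v=\alpha_k$. If $\alpha_k$ equals a constant $\alpha_\infty$ for all large $k$, we add a *final gate* $(X,\infty)$ with toll $\infty$ and rate $\alpha_\infty$. There are only finitely many gates below any finite level.

The *route* of a point $x$ is the list of gates $v$ with $x\in C_v$, in order of level. It is either infinite or ends at the final gate, and rates do not increase along it. Two routes that share a gate agree from that gate on. Hence every non-final gate $u$ has a unique next gate $v$, and we write $u\to v$.

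A request $p$ starts at the first gate on the route of $x_p$. While it waits at a gate $v$, it pays *rent* $\alpha_v$ per unit of time. It may *pass* $v$ by paying the toll $w_v$, and then it is at the next gate. Two requests will be matched only when they are at the same gate. Tolls and rent are only an accounting device, and they bound the true cost.

**Lemma 3.** *If the total toll $T$ and the total rent $R$ are finite, then all requests are matched, at true cost at most $2T+R$.*

*Proof.* A request that is never matched passes infinitely many gates or waits forever at one. It would pay an infinite amount.

*The distances sum to at most $T$.* Suppose $p$ is matched with $q$, where $2^k<d(x_p,x_q)\le2^{k+1}$. Their clusters of level $k$ are distinct and have the same parent. By (L1), one of these clusters forms a gate. The two routes meet only above level $k$, so $p$ or $q$ has passed that gate and paid $2^{k+1}\ge d(x_p,x_q)$.

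*The delays sum to at most $T+R$.* Suppose $p$ is matched at a gate of level $k\le\infty$ after waiting for total time $t$. It has paid rent at least $\alpha_kt$. If the last gate it passed has level $j$, then $\alpha_{j+1}=\alpha_k$, since a drop in the rate would create a gate in between. So (1) gives $D(t)\le2^{j+1}+\alpha_kt$, and $2^{j+1}$ is a toll that $p$ paid. If $p$ passed no gate, then $\alpha_j=\alpha_k$ for all $j<k$, and (1) at levels $j\to-\infty$ gives $D(t)\le\alpha_kt$. ∎

## 3. The algorithm

**Charges.** In the bichromatic problem, a request has *charge* $\pm1\in\mathbb Z$ according to its sign. In the monochromatic problem, every request has charge $1$ and charges are added modulo $2$. In both, two requests are compatible exactly when their charges sum to zero.

We represent residues modulo $2$ by the real numbers $0$ and $1$. For $a,b\in\{0,1\}$, the value $|a-b|$ is the same whether we subtract modulo $2$ or in $\mathbb R$.

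**Quotas.** For a gate $v$, let $A_v(t)$ be the total charge of all requests, matched or not, that have arrived in $C_v$ by time $t$. Thus $A_v(t)=0$ for $t<0$. For a non-final gate, define the real-valued moving average

$$
\bar A_v(t)=\frac1{\tau_v}\int_0^{\tau_v}A_v(t-s)\,ds,\qquad\text{where }\ \tau_v=\frac{w_v}{\alpha_v}.
$$

It is continuous and piecewise linear, with $\bar A_v(0)=0$.

The *quota* $Q_v$ is an integer, initially $0$. Whenever $|\bar A_v-Q_v|$ reaches $2/3$, the quota takes one unit *step* toward $\bar A_v$. In the monochromatic problem $\bar A_v\in[0,1]$, so $Q_v\in\{0,1\}$. The final gate has quota $0$ forever.

**Rules.** Let $F_v$ be the total charge of the requests that have passed $v$ so far. After every arrival and every quota step, apply the following rules, in any order, until neither applies.

> **Match.** If two compatible requests wait at the same gate, match them.
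>
> **Pass.** If a request waiting at $v$ would decrease $|Q_v-F_v|$ by passing $v$, let it pass.

This is well defined. With $m$ requests we have $|\bar A_v(t)|\le mt/\tau_v$, and $\tau_v$ tends to infinity with the level. So in bounded time only finitely many quotas move, each finitely often. Moreover, $|Q_v-F_v|$ starts at $0$, rises by at most $1$ with each step, and falls by $1$ with each pass. Hence, at all times,

$$
\text{number of passes of }v\ \le\ \text{number of steps of }Q_v. \tag{2}
$$

## 4. Analysis

Let $K_v$ be the total number of steps of $Q_v$. For the final gate we read $w_vK_v$ as $0$. Integrals with respect to $t$ are over $[0,\infty)$.

### The quotas bound the algorithm

**Lemma 4.** $\displaystyle T\le\sum_v w_vK_v\quad$ *and* $\displaystyle\quad R\le2\sum_v\alpha_v\int|A_v-Q_v|\,dt.$

*Proof.* The first bound follows from (2).

For the second, fix a time at which neither rule applies. Let $N_v$ be the total charge of the requests waiting at $v$. No two of them are compatible, so their number is $|N_v|$. None of them can pass. In the bichromatic case this means $N_v\,(Q_v-F_v)\le0$. In the monochromatic case it means $N_v=0$ or $Q_v=F_v$. Either way,

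$$
|N_v|+|Q_v-F_v|=|N_v+F_v-Q_v|.
$$

Matched pairs have charge zero, so $N_v+F_v$ is the total charge of the requests that have reached $v$. A request that has arrived in $C_v$ has reached $v$ unless it has not passed the gate preceding $v$ on its route. Therefore

$$
N_v+F_v=A_v-\sum_{u\to v}(A_u-F_u).
$$

These two identities and the triangle inequality give

$$
|N_v|+|Q_v-F_v|\ \le\ |A_v-Q_v|+\sum_{u\to v}\bigl(|A_u-Q_u|+|Q_u-F_u|\bigr).
$$

Multiply by $\alpha_v$, use $\alpha_v\le\alpha_u$ for $u\to v$, and sum over $v$. Each gate has at most one next gate, so the finite sum $\sum_v\alpha_v|Q_v-F_v|$ cancels. What remains is

$$
\sum_v\alpha_v|N_v|\le2\sum_v\alpha_v|A_v-Q_v|.
$$

The left side is the rent paid per unit of time. Integrate over time. ∎

### The offline matching bounds each quota

Fix a perfect matching $M$ of compatible pairs. A pair $\{p,q\}\in M$ puts the following *load* on a gate $v$:

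$$
\begin{cases}
w_v&\text{if exactly one of }p,q\text{ arrives in }C_v,\\
2\min\bigl(w_v,\ \alpha_v|t_p-t_q|\bigr)&\text{if both do},\\
0&\text{if neither does}.
\end{cases}
$$

Let $\ell_v$ be the total load on $v$.

**Lemma 5.** *For every gate $v$,* $\ w_vK_v\le3\ell_v\ $ *and* $\ \alpha_v\int|A_v-Q_v|\,dt\le3\ell_v$.

*Proof.* We drop the subscript $v$. At the final gate, $Q=0$, and $|A(t)|$ is at most the number of pairs of $M$ with exactly one request arrived by time $t$. So $\alpha\int|A|\,dt\le\alpha\sum_{\{p,q\}\in M}|t_p-t_q|\le\ell$.

For every other gate, we claim that

$$
\alpha\int|A(t)-A(t-s)|\,dt\le\ell\qquad\text{for all }0\le s\le\tau. \tag{3}
$$

The integrand is the absolute value of the total charge arriving in the box $C\times(t-s,t]$. Pairs of $M$ have charge zero, so it is at most the number of pairs with exactly one request in this box.

A request $p$ with $x_p\in C$ is in the box exactly when $t\in[t_p,t_p+s)$. So a pair with one request in $C$ is counted for a total time of $s$. A pair with both requests in $C$ is counted for a total time of $2\min(s,|t_p-t_q|)$. Since $\alpha s\le w$, this proves (3).

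*Steps.* We have $\bar A'(t)=(A(t)-A(t-\tau))/\tau$ except at finitely many times. By (3), the total variation of $\bar A$ is at most $\ell/(\alpha\tau)=\ell/w$. Initially, and just after each step, $|\bar A-Q|\le1/3$. So $\bar A$ must move by at least $1/3$ before the next step. Hence $K\le3\ell/w$.

*Error.* Both $A$ and $Q$ are integers, and $|\bar A-Q|\le2/3$. So whenever $A\ne Q$,

$$
|A-\bar A|\ge|A-Q|-\tfrac23\ge\tfrac13|A-Q|.
$$

Using the definition of $\bar A$ and then (3),

$$
\alpha\int|A-Q|\,dt\le3\alpha\int|A-\bar A|\,dt\le\frac3\tau\int_0^\tau\Bigl(\alpha\int|A(t)-A(t-s)|\,dt\Bigr)ds\le3\ell.\qquad∎
$$

### The total load

**Lemma 6.** $\displaystyle\sum_v\ell_v\le8\,d(M)+(16+4h)\,D(M).$

*Proof.* Fix a pair $\{p,q\}\in M$, and put $\delta=d(x_p,x_q)$ and $g=|t_p-t_q|$. We use the geometric sum

$$
\sum_{k:\,2^k<b}2^{k+1}\le4b\qquad(b\ge0). \tag{4}
$$

A gate containing exactly one of the two requests has a level $k$ with $2^k<\delta$, and there are at most two such gates per level. By (4), the pair puts load at most $8\delta$ on these gates.

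The gates containing both requests lie on one route. They get no load if $g=0$, so let $g>0$. We split them into two groups by their level $k$.

- *Levels with $2^k<D(g)$.* By (4), the tolls of these gates sum to at most $4D(g)$.
- *Levels with $2^k\ge D(g)$, including the final gate.* Monotonicity and concavity give $D(t)\le D(g)+t\,D(g)/g$ for all $t\geq 0$. By the minimality of the rates in (1), each of these gates has $\alpha_vg\le2D(g)$. By (L2), at most $h$ of them come from light clusters. The rate drops after each of the other non-final ones, so the remaining rates are distinct powers of two. Hence $\sum\alpha_vg\le2hD(g)+4D(g)$ over this group.

In total, the pair puts load at most $8\delta+2(8+2h)D(g)$ on the gates. Sum over the pairs of $M$. ∎

### Proof of Theorem 2

Lemmas 4 and 5 give $T\le3\sum_v\ell_v$ and $R\le6\sum_v\ell_v$. Both are finite by Lemma 6. By Lemma 3, all requests are matched, at cost at most

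$$
2T+R\ \le\ 12\sum_v\ell_v\ \le\ 96\,d(M)+(192+48h)\,D(M).
$$

This proves Theorem 2, and hence Theorem 1. ∎

## 5. Remark: trees of given height

As an intermediate result, [5] proves a deterministic bound $O(1)\,d(M)+O(h)\,D(M)$ on weighted 2-HSTs of height $h\ge1$. Here $X$ is the leaf set of a rooted tree with at most $h$ edges on each root-to-leaf path, and each edge is at most half as long as the edge above it. Our proof gives this bound too, because it uses lightness only through (L1) and (L2).

Let $\tilde d(x,y)$ be the length of the longest edge on the path from $x$ to $y$. This is an ultrametric with $\tilde d\le d\le4\tilde d$. Its clusters of level $k$ are the nonempty intersections of $X$ with the components left after deleting all edges longer than $2^k$.

Now call a cluster light if the top vertex of its component differs from the top vertex of its parent's component. Property (L1) holds because distinct components of one level have distinct top vertices. Property (L2) holds because the top vertex of the component of a leaf can move up at most $h$ times. Running the algorithm on $\tilde d$ therefore gives the bound of Theorem 2, with $h$ the height, up to a factor of $4$.
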